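\documentclass[final]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rc}[1]{\|#1\|_{rc}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Norm approximation of quantum rotatable sequences]{Sharp norm approximation of finite quantum rotatable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran proved that an infinite quantum rotatable sequence is an operator-valued free semicircular family, and that each moment of a finite quantum rotatable sequence is close to the corresponding semicircular moment. We show that the variables themselves are close to semicircular variables in operator norm. A quantum rotatable sequence of $n$ contractions can be represented together with an operator-valued free semicircular family in such a way that all $n$ variables are within $3/\sqrt{n-1}$ of their semicircular counterparts. If the joint representation must carry a faithful state, tracial when the original state is, then the first $k$ variables can be approximated to within a constant multiple of $\sqrt{k/n}$.

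We give examples to show that both rates are optimal. In particular, the condition $k=o(n)$ of Diaconis and Freedman is necessary and sufficient in the tracial setting, and is not needed outside it. The same approximations hold for quantum unitarily invariant sequences.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry which determines the structure of infinite random sequences often determines that of finite sequences up to a small error, and the infinite theorem is then a limiting case of the finite one. Orthogonal invariance is a good example. By Freedman's theorem \cite{freedman}, the infinite orthogonally invariant sequences are the mixtures of i.i.d.\ centered Gaussian sequences. Diaconis and Freedman \cite{df} showed that the first $k$ terms of an orthogonally invariant sequence of length $n$ are within $O(k/n)$ of such a mixture in total variation.

In free probability the relevant symmetries are the quantum groups of S.~Wang \cite{wang}. After the free de Finetti theorem of K\"ostler and Speicher \cite{ks}, Curran \cite{curran} proved that an infinite sequence of self-adjoint variables is invariant under the quantum orthogonal groups $O_n^+$, or \textit{quantum rotatable}, exactly when it is an operator-valued free centered semicircular family with common variance. For a sequence of length $n$, he showed that each operator-valued moment is within $O(1/n)$ of a semicircular moment, with a constant depending on the degree. Banica, Curran and Speicher \cite{bcs} extended both results to other easy quantum groups. More recently, Liu \cite{liu} classified the de Finetti theorems for infinite sequences, and J.~Wang \cite{jwang} characterized the finite invariant sequences by the form of their moments and cumulants.

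These results treat finite sequences one moment at a time, and they do not compare norms or spectra. The norm results that we know of concern the generators of the quantum group itself. Banica, Collins and Zinn-Justin \cite{bcz} found the law of one generator of $O_n^+$. Brannan \cite{brannan} proved, without a rate, that the rescaled generators converge strongly to a free semicircular system.

In this paper we approximate an arbitrary finite quantum rotatable sequence in operator norm. Let $(x_1,\dotsc,x_n)$, $n\geq2$, be quantum rotatable and generate the W$^*$-probability space $(M,\varphi)$. Let $B\subset M$ be the algebra of $O_n^+$-invariant elements and $E:M\to B$ the $\varphi$-preserving conditional expectation, and put
\[
 \eta(b)=E[x_1bx_1],\qquad \rho=\|\eta(1)\|^{1/2}\leq\|x_1\|.
\]
For a finite family $a=(a_j)$ of operators on a Hilbert space, we write
\[
 \rc a=\max\Bigl\{\Bigl\|\sum a_j^*a_j\Bigr\|,\Bigl\|\sum a_ja_j^*\Bigr\|\Bigr\}^{1/2}.
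\]
Our main result is the following.

\begin{thm}\label{main}
There are a von Neumann algebra $N\supset M$, a normal conditional expectation $\widetilde E:N\to B$ extending $E$, and a $B$-valued free centered semicircular family $s_1,\dotsc,s_n\in N$ with common variance $\eta$, such that $\widetilde E$ is faithful on $W^*(B,s_1,\dotsc,s_n)$ and the following hold.
\begin{enumerate}
\item For every $1\leq j\leq n$,
\[
 \|x_j-s_j\|\leq\frac{3\rho}{\sqrt{n-1}}.
\]
More generally, $\|\sum_{j=1}^n a_j\otimes(x_j-s_j)\|\leq 3\rho\rc a/\sqrt{n-1}$ for any operators $a_1,\dotsc,a_n$.
\item For any $1\leq j_1,\dotsc,j_m\leq n$ and contractions $b_0,\dotsc,b_m\in B$,
\[
 \bigl\|E[b_0x_{j_1}b_1\dotsb x_{j_m}b_m]-\widetilde E[b_0s_{j_1}b_1\dotsb s_{j_m}b_m]\bigr\|\leq\frac{m^2}{n-1}(2\|x_1\|)^m.
\]
\end{enumerate}
\end{thm}

The main point is (i), which controls the norm and the spectrum of every self-adjoint polynomial in the $n$ variables, with arbitrary operator coefficients. Part (ii) is Curran's moment estimate with an explicit constant. It comes from the same construction, and letting $n\to\infty$ recovers his theorem on infinite sequences (Remark \ref{infinite}). Along the way we obtain Brannan's theorem with a rate (Proposition \ref{fock}).

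The expectation $\widetilde E$ in Theorem \ref{main} is faithful on $M$ and on $W^*(B,s_1,\dotsc,s_n)$, but not on $N$. One may ask instead for a coupling inside a W$^*$-probability space, and inside a tracial one when $\varphi$ is a trace. The ratio $k/n$ of Diaconis and Freedman then reappears.

\begin{thm}\label{faithful}
Let $1\leq k\leq n$. There are a W$^*$-probability space $(N,\psi)$ containing $(M,\varphi)$, with $\psi$ tracial if $\varphi$ is, a $\psi$-preserving conditional expectation $\widetilde E:N\to B$ extending $E$, and a $B$-valued free centered semicircular family $s_1,\dotsc,s_k\in N$ with common variance $\eta$, such that
\[
 \Bigl\|\sum_{j=1}^k a_j\otimes(x_j-s_j)\Bigr\|\leq C\sqrt{\frac kn}\,\rho\,\rc a
\]
for any operators $a_1,\dotsc,a_k$. In particular $\|x_j-s_j\|\leq C\rho\sqrt{k/n}$ for $j\leq k$. One can take $C=770$ in general, and $C=12$ if $n\geq110^2k$.
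\end{thm}

We have not tried to optimize the constants. The rates cannot be improved, even if the algebra of scalars and the variance may be chosen freely:

\begin{thm}\label{sharp}
For each $n\geq2$ there are tracial quantum rotatable sequences of length $n$, with $\rho=1$, which have the following properties.
\begin{enumerate}
\item For the first sequence, let $N$ be any unital C$^*$-algebra containing $C^*(1,x_1,\dotsc,x_n)$ unitally, with a conditional expectation onto a unital C$^*$-subalgebra $B'$. Every $B'$-valued free centered semicircular family $s_1,\dotsc,s_n\in N$ with common variance satisfies
\[
 \max_{j\leq n}\|x_j-s_j\|\geq\frac1{5\sqrt n}.
\]
\item For the second sequence, let $4\leq k\leq n$, let $(N,\tau)$ be any tracial W$^*$-probability space containing $x_1,\dotsc,x_k$ with their given joint distribution, and let $B'\subset N$ be any W$^*$-subalgebra. Every $B'$-valued free centered semicircular family $s_1,\dotsc,s_k\in N$ with common variance, relative to the $\tau$-preserving expectation, satisfies
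\[
 \max_{j\leq k}\|x_j-s_j\|\geq\frac1{2000}\sqrt{\frac kn}.
\]
\end{enumerate}
\end{thm}

Theorems \ref{faithful} and \ref{sharp}(ii) can be read in the operator norm version of the free Wasserstein distance of Biane and Voiculescu \cite{bv}. Consider the distance from the first $k\geq4$ terms of a tracial quantum rotatable sequence of length $n$, with $\rho=1$, to the set of $k$-term marginals of infinite tracial quantum rotatable sequences. Its largest possible value is of exact order $\sqrt{k/n}$.

For the quantum unitary group $U_n^+$ we have the same approximations, with circular variables in place of semicircular ones.

\begin{thm}\label{unitary}
Theorem \ref{main}(i) and Theorem \ref{faithful} hold, with the same constants, for quantum unitarily invariant sequences $(x_1,\dotsc,x_n)$. Here $B$ is the algebra of $U_n^+$-invariant elements, the approximating variables form a $B$-valued free centered circular family with common variances $\eta(b)=E[x_1^*bx_1]$ and $\theta(b)=E[x_1bx_1^*]$, and $\rho^2=\max\{\|\eta(1)\|,\|\theta(1)\|\}$.
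\end{thm}

Our starting point is Curran's coaction, which writes $x_j$ as $\sum_i x_i\otimes u_{ij}$, where $u_{ij}$ are the generators of $O_n^+$. Replacing $u_{ij}$ by free semicircular variables $g_{ij}$ of variance $1/n$ produces the family $(s_j)$, so the problem is to couple $u$ with $g$. We do this in two ways.

For Theorem \ref{main} we identify a multiple of $L^2(O_n^+)$ with a full Fock space. The description of $u_{ij}$ by Jones--Wenzl projections that we use is standard, see \cite{vv} and the related Toeplitz algebras in \cite{hn}. The idea of comparing deformed creation operators with free ones through a unitary between Fock spaces appears in the work of Dykema and Nica \cite{dn} on the $q$-commutation relations.

For Theorem \ref{faithful} we orthonormalize the columns of $g$. Classically this is done by the Gram--Schmidt process, see Jiang \cite{jiang}. In the free case that process destroys the self-adjointness of the entries, and we replace it by an iteration on power series. Changes of variables by noncommutative power series go back to the free transport of Guionnet and Shlyakhtenko \cite{gs}, and our product of diagrams is a two-colored variant of the one in \cite{jsw}.

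Section 2 fixes notation and states the known results that we need. Theorem \ref{main} is proved in Section 3, and Theorem \ref{faithful} in Section 4. Section 5 contains the examples for Theorem \ref{sharp}, and Section 6 treats the unitary case.

\section{Preliminaries and Notations}

\noindent\textbf{Notations.} We write $[n]=\{1,\dotsc,n\}$. The set of non-crossing pairings of $[m]$ is $NC_2(m)$, which is empty for odd $m$. For $\pi\in NC_2(m)$ and a multi-index $\mathbf i=(i_1,\dotsc,i_m)$, we put $\delta_\pi(\mathbf i)=1$ if $\mathbf i$ is constant on the blocks of $\pi$, and $\delta_\pi(\mathbf i)=0$ otherwise. For a matrix $Y$ of operators, $Y_{\mathbf i\mathbf j}$ stands for the product $Y_{i_1j_1}\dotsb Y_{i_mj_m}$. A W$^*$-probability space is a von Neumann algebra with a faithful normal state, not necessarily tracial. Inclusions of von Neumann algebras are unital and normal.

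Suppose that $Y$ is a rectangular matrix with self-adjoint entries and $Y^*Y=1$. Removing blocks $\{l,l+1\}$ one at a time gives
\begin{equation}\label{collapse}
 \sum_{\mathbf i}\delta_\pi(\mathbf i)\,Y_{\mathbf i\mathbf j}=\delta_\pi(\mathbf j)1\qquad(\pi\in NC_2(m)).
\end{equation}

\medskip
\noindent\textbf{Semicircular families.} Given a linear map $\eta:B\to B$ and $\pi\in NC_2(m)$, define $\eta^{(\pi)}(b_0,\dotsc,b_m)$ recursively. Delete a block $\{l,l+1\}$ of $\pi$, and replace the three arguments $b_{l-1},b_l,b_{l+1}$ by $b_{l-1}\eta(b_l)b_{l+1}$. For the empty pairing the value is $b_0$.

\begin{defn}
Let $E$ be a conditional expectation onto $B$. Self-adjoint variables $(s_j)$ form a \textit{$B$-valued free centered semicircular family with common variance $\eta$} if
\begin{equation}\label{semi}
 E[b_0s_{j_1}b_1\dotsb s_{j_m}b_m]=\sum_{\pi\in NC_2(m)}\delta_\pi(\mathbf j)\,\eta^{(\pi)}(b_0,\dotsc,b_m)
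\end{equation}
for all $m$, all $\mathbf j$ and all $b_0,\dotsc,b_m\in B$.
\end{defn}

Such a family is free with amalgamation over $B$ \cite{speicher}. Circular families are defined in the same way. One allows the letters $s_j$ and $s_j^*$, keeps the pairings which match starred with unstarred letters, and uses $\eta$ or $\theta$ for a block according as its first or its second letter is starred.

\begin{rmk}
Let $\mc F(K)=\C\Omega\oplus\bigoplus_{d\geq1}K^{\otimes d}$ be the full Fock space over $K=\C^n\otimes\C^k$. Let $\ell_{ij}$ be the left creation operator of $e_i\otimes e_j$, and put
\[
 g_{ij}=n^{-1/2}(\ell_{ij}+\ell_{ij}^*)\qquad(i\in[n],\ j\in[k]).
\]
The vacuum state $\tau$ is a faithful trace on $W^*(g)$, and
\begin{equation}\label{gmom}
 \tau(g_{\mathbf i\mathbf j})=n^{-m/2}\sum_{\pi\in NC_2(m)}\delta_\pi(\mathbf i)\delta_\pi(\mathbf j).
\end{equation}
Since the $\ell_{ij}$ are isometries with orthogonal ranges, for any operators $a_j,y_i$ we have
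\begin{equation}\label{khin}
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes g_{ij}\Bigr\|\leq2n^{-1/2}\rc a\rc y.
\end{equation}

For a word $w=w_1\dotsb w_d$ in the alphabet $[n]\times[k]$, the \textit{Wick polynomial} $W(w)$ is the polynomial in the $g_{ij}$ which sends $\Omega$ to the basis vector indexed by $w$. We will use the standard formulas (see \cite{bs})
\begin{align}
 W(w)&=\sum_{r=0}^d\ell_{w_1}\dotsb\ell_{w_r}\ell_{w_{r+1}}^*\dotsb\ell_{w_d}^*,\label{wick}\\
 W(w)W(w')&=\sum_{r=0}^{\min(d,d')}\delta_{w_dw'_1}\dotsb\delta_{w_{d-r+1}w'_r}W(w_1\dotsb w_{d-r}w'_{r+1}\dotsb w'_{d'}),\label{wickprod}
\end{align}
and $W(w)^*=W(w_d\dotsb w_1)$. The Wick polynomials are orthonormal for $\tau$. In particular, the $g_{ij}$ satisfy no polynomial relation.
\end{rmk}

\noindent\textbf{The quantum orthogonal group.} Let $n\geq2$. The algebra $A_o(n)=C(O_n^+)$ is the universal C$^*$-algebra generated by the entries of a unitary $n\times n$ matrix $u$ with self-adjoint entries \cite{wang}. Its Haar state $h$ is a trace, and we write $L^2(O_n^+)$ and $L^\infty(O_n^+)$ for the associated Hilbert space and von Neumann algebra. By the Weingarten formula of Banica and Collins \cite{bc}, there are scalars $\mathrm{Wg}(\pi,\sigma)$, depending on $n$, such that
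\begin{equation}\label{wg}
 h(u_{\mathbf i\mathbf j})=\sum_{\pi,\sigma\in NC_2(m)}\delta_\pi(\mathbf i)\delta_\sigma(\mathbf j)\mathrm{Wg}(\pi,\sigma).
\end{equation}
In degree two this reads $h(u_{ij}u_{i'j'})=\delta_{ii'}\delta_{jj'}/n$.

\begin{rmk}\label{rep}
We recall Banica's description \cite{ban96} of the representations of $O_n^+$, see also \cite{vv}. The irreducible representations $u^d$, $d\geq0$, act on the ranges $H_d\subset(\C^n)^{\otimes d}$ of the Jones--Wenzl projections $p_d$, which are real matrices. We have $H_0=\C$, $H_1=\C^n$ and $H_{d+1}\subset\C^n\otimes H_d$, and for $d\geq1$ the complement of $H_{d+1}$ in $\C^n\otimes H_d$ carries a copy of $u^{d-1}$. Thus the dimensions $n_d=\dim H_d$ satisfy $n_{d+1}=nn_d-n_{d-1}$.

Put $r_d=n_d/n_{d+1}$. For $d\geq1$, let $\partial_d:\C^n\otimes H_d\to(\C^n)^{\otimes(d-1)}$ be the contraction of the first two factors, $\partial_d(e_i\otimes\xi)=(e_i^*\otimes1)\xi$. Wenzl's recursion \cite{wenzl} states that
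\begin{equation}\label{wenzl}
 1-p_{d+1}=r_{d-1}\,\partial_d^*\partial_d\qquad\text{on }\C^n\otimes H_d.
\end{equation}
Let $q\in(0,1]$ be the solution of $q+q^{-1}=n$. From $r_0=1/n$ and $r_d=1/(n-r_{d-1})$ we get by induction
\begin{equation}\label{ratios}
 \frac1n\leq r_d\leq q\leq\frac1{n-1},\qquad\text{and hence}\qquad1\leq nr_d\leq1+q^2.
\end{equation}

By the orthogonality relations, the maps $\xi\otimes\zeta\mapsto\sqrt{n_d}\sum_{\mathbf i,\mathbf j}\xi_{\mathbf i}\zeta_{\mathbf j}u_{\mathbf i\mathbf j}$ identify $L^2(O_n^+)$ with
\[
 \mc H=\bigoplus_{d\geq0}\mc H_d,\qquad\mc H_d=H_d\otimes H_d.
\]
Left multiplication by $u_{ij}$ maps $\mc H_d$ into $\mc H_{d+1}\oplus\mc H_{d-1}$, and its component in $\mc H_{d+1}$ is
\begin{equation}\label{raise}
 T_{ij}(\xi\otimes\zeta)=\sqrt{r_d}\;p_{d+1}(e_i\otimes\xi)\otimes p_{d+1}(e_j\otimes\zeta).
\end{equation}
As $u_{ij}$ is self-adjoint, it follows that $u_{ij}=T_{ij}+T_{ij}^*$.
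\end{rmk}

\noindent\textbf{Quantum rotatability.} The following notion is from \cite{curran}.

\begin{defn}
A sequence $(x_1,\dotsc,x_n)$ of self-adjoint variables in $(M,\varphi)$ is \textit{quantum rotatable} if
\[
 \sum_{\mathbf i}\varphi(x_{i_1}\dotsb x_{i_m})\,u_{\mathbf i\mathbf j}=\varphi(x_{j_1}\dotsb x_{j_m})1
\]
in $A_o(n)$, for all $m$ and $\mathbf j$. An infinite sequence is quantum rotatable if all of its initial segments are.
\end{defn}

\begin{rmk}\label{action}
Suppose that such a sequence generates $M$. By \cite[Section 3]{curran}, there is a coaction $\alpha:M\to M\vn L^\infty(O_n^+)$, in particular a normal unital $*$-homomorphism, with
\[
 \alpha(x_j)=\sum_{i=1}^n x_i\otimes u_{ij},\qquad(\varphi\otimes h)\circ\alpha=\varphi.
\]
The second identity shows that $\alpha$ is injective. The algebra of invariant elements is $B=\{b\in M:\alpha(b)=b\otimes1\}$, and $E=(\id\otimes h)\circ\alpha$ is the $\varphi$-preserving conditional expectation onto $B$. By \eqref{wg},
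\begin{equation}\label{eta}
 \eta(b)=\frac1n\sum_{i=1}^n x_ibx_i,\qquad\text{so that}\qquad\rc x=\sqrt n\,\rho.
\end{equation}
The proofs below use only the facts listed in this remark. We will make no other use of the assumption that the $x_j$ generate $M$.
\end{rmk}

\section{Finite quantum rotatable sequences}

\begin{rmk}
We begin by reducing Theorems \ref{main} and \ref{faithful} to statements about the matrices $u$ and $g$.
\end{rmk}

\begin{lem}\label{transfer}
Let $\mc N$ be a von Neumann algebra with a normal state $\omega$. Suppose that $\mc N$ contains $L^\infty(O_n^+)$ and $W^*(g_{ij}:i\in[n],j\in[k])$, and that $\omega$ restricts to $h$ and $\tau$ on these algebras. Suppose also that
\begin{equation}\label{close}
 \Bigl\|\sum_{i\in[n],\,j\in[k]}a_j\otimes y_i\otimes(u_{ij}-g_{ij})\Bigr\|\leq\varepsilon\,n^{-1/2}\rc a\rc y
\end{equation}
for all operators $a_j,y_i$. Identify $M$ with $\alpha(M)\subset N=M\vn\mc N$, and put
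\[
 \widetilde E=\alpha\circ E\circ(\id\otimes\omega),\qquad s_j=\sum_{i=1}^n x_i\otimes g_{ij}.
\]
Then the following hold.
\begin{enumerate}
\item $\widetilde E$ is a normal conditional expectation onto $B$. It extends $E$, preserves the extension $\varphi\otimes\omega$ of $\varphi$, and is faithful on $W^*(B,s_1,\dotsc,s_k)$.
\item $s_1,\dotsc,s_k$ form a $B$-valued free centered semicircular family with common variance $\eta$, and $\|s_j\|\leq2\rho$.
\item $\|\sum_{j\leq k}a_j\otimes(x_j-s_j)\|\leq\varepsilon\rho\rc a$ for all operators $a_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\alpha(B)=B\otimes1$ and $(\id\otimes\omega)\circ\alpha=E$. This gives (i), except for faithfulness, which holds because $\varphi\otimes\tau$ is faithful on $M\vn W^*(g)$. By \eqref{gmom},
\begin{multline*}
 (\id\otimes\omega)(b_0s_{j_1}b_1\dotsb s_{j_m}b_m)\\
 =\sum_{\pi\in NC_2(m)}\delta_\pi(\mathbf j)\,n^{-m/2}\sum_{\mathbf i}\delta_\pi(\mathbf i)\,b_0x_{i_1}b_1\dotsb x_{i_m}b_m.
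\end{multline*}
Applying \eqref{eta} to one block $\{l,l+1\}$ at a time, we see that the right side equals that of \eqref{semi}. It lies in $B$, so it is unchanged by $E$. The norm bounds follow from \eqref{khin} and \eqref{close} with $y=x$.
\end{proof}

\begin{rmk}\label{model}
For the rest of this section $k=n$, so that $K=\C^n\otimes\C^n$. The operators $\sqrt n\,T_{ij}$ fail to be free creation operators mainly because the row which they form has a kernel. We will enlarge $\mc H$ so that this kernel can be mapped isometrically onto new vectors.

After reordering tensor factors,
\[
 K\otimes\mc H_d=(\C^n\otimes H_d)\otimes(\C^n\otimes H_d)=\mc H_{d+1}\oplus\mc Q_{d+1},
\]
where $\mc Q_{d+1}$ is defined to be the kernel of $p_{d+1}\otimes p_{d+1}$. Put $\mc H^+=\bigoplus_{d\geq1}\mc H_d$ and $\mc Q=\bigoplus_{d\geq1}\mc Q_d$. Then $K\otimes\mc H=\mc H^+\oplus\mc Q$, and we let $P$ and $Q$ be the projections onto the two summands. Write $1$ for the unit vector of $\mc H_0$, and set
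\[
 \mc K=\mc H\otimes\mc F(\mc Q),\qquad\Omega_0=1\otimes\Omega.
\]
Define $L:K\otimes\mc K\to\mc K$ by
\begin{equation}\label{defL}
 L(\kappa\otimes\xi\otimes w)=P(\kappa\otimes\xi)\otimes w+1\otimes\bigl(Q(\kappa\otimes\xi)\otimes w\bigr)
\end{equation}
for $\kappa\in K$, $\xi\in\mc H$ and $w\in\mc F(\mc Q)$. Since
\[
 \mc K\ominus\C\Omega_0=\bigl(\mc H^+\otimes\mc F(\mc Q)\bigr)\oplus\bigl(\mc H_0\otimes(\mc Q\otimes\mc F(\mc Q))\bigr),
\]
the map $L$ is a unitary from $K\otimes\mc K$ onto $\mc K\ominus\C\Omega_0$.

Give $\mc H_d$ and $\mc Q_d$ the degree $d$, and grade $\mc K=\bigoplus_d\mc K_d$ by total degree. Then $\mc K_0=\C\Omega_0$, and $L$ maps $K\otimes\mc K_d$ unitarily onto $\mc K_{d+1}$. Iterating $L$ therefore identifies $\mc K$ with $\mc F(K)$. Under this identification $\Omega_0$ is the vacuum, and $\ell_{ij}=L(e_i\otimes e_j\otimes\,\cdot\,)$.

Thus $W^*(g)$ acts on $\mc K$, as does $L^\infty(O_n^+)$ through the first factor. The vector state of $\Omega_0$ restricts to $\tau$ and to $h$. Comparing \eqref{raise} with \eqref{defL}, we find
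\begin{equation}\label{split}
 \ell_{ij}=\sqrt n\,T_{ij}\otimes1+R'_{ij}+R''_{ij},
\end{equation}
where, for $\xi\in\mc H_d$,
\begin{align*}
 R'_{ij}(\xi\otimes w)&=(1-\sqrt{nr_d})\,P(e_i\otimes e_j\otimes\xi)\otimes w,\\
 R''_{ij}(\xi\otimes w)&=1\otimes\bigl(Q(e_i\otimes e_j\otimes\xi)\otimes w\bigr).
\end{align*}
\end{rmk}

\begin{lem}\label{defect}
For any operators $a_1,\dotsc,a_n$ and $y_1,\dotsc,y_n$,
\begin{align*}
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes R'_{ij}\Bigr\|&\leq\frac{q^2}2\rc a\rc y,\\
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes R''_{ij}\Bigr\|&\leq\sqrt{2q}\,\rc a\rc y.
\end{align*}
\end{lem}

\begin{proof}
Both operators send the summands indexed by different $d$ to orthogonal subspaces, and the vector $w$ is only carried along. So we may fix $d$ and ignore $w$. Let $\mc Y$ be the Hilbert space on which the $y_i$ act, and define
\[
 C_y=\sum_i y_i\otimes(e_i\otimes\,\cdot\,):\mc Y\otimes H_d\to\mc Y\otimes\C^n\otimes H_d.
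\]
Define $C_a$ likewise, using the second copy of $H_d$ in $\mc H_d$. We have $\|C_y\|^2=\|\sum y_i^*y_i\|\leq\rc y^2$, and similarly for $C_a$. Up to isometries, the two operators in the statement are
\[
 (1-\sqrt{nr_d})\,P(C_y\otimes C_a)\qquad\text{and}\qquad Q(C_y\otimes C_a).
\]
By \eqref{ratios}, $|1-\sqrt{nr_d}|\leq q^2/2$, which proves the first inequality.

If $d=0$ then $Q=0$. If $d\geq1$, the operator $\partial_dC_y=\sum_i y_i\otimes(e_i^*\otimes1)$ is a restriction of an amplification of the row $(y_1,\dotsc,y_n)$. Its norm is therefore at most $\|\sum y_iy_i^*\|^{1/2}$, and \eqref{wenzl} gives
\[
 \|(1-p_{d+1})C_y\|^2\leq q\rc y^2.
\]
The same estimate holds for $C_a$. Finally, $Q$ is the sum of the orthogonal projections $(1-p_{d+1})\otimes1$ and $p_{d+1}\otimes(1-p_{d+1})$. Hence $\|Q(C_y\otimes C_a)\|^2\leq2q\rc a^2\rc y^2$.
\end{proof}

\begin{prop}\label{fock}
In the representation of Remark \ref{model}, the estimate \eqref{close} holds with $k=n$ and $\varepsilon=3/\sqrt{n-1}$. In particular,
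\[
 \bigl\|\sqrt n\,u_{ij}-(\ell_{ij}+\ell_{ij}^*)\bigr\|\leq\frac3{\sqrt{n-1}}\qquad(i,j\in[n]).
\]
\end{prop}

\begin{proof}
Put $R_{ij}=R'_{ij}+R''_{ij}$. The two operators in Lemma \ref{defect} have orthogonal ranges, so
\[
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes R_{ij}\Bigr\|\leq\sqrt{\tfrac14q^4+2q}\;\rc a\rc y\leq\tfrac32\sqrt q\,\rc a\rc y.
\]
Taking adjoints gives the same bound with $R_{ij}^*$ in place of $R_{ij}$. By \eqref{split} we have $\sqrt n(g_{ij}-u_{ij})=R_{ij}+R_{ij}^*$, and $q\leq1/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{transfer} with $\mc N=\mc B(\mc K)$ and with $\omega$ the vector state of $\Omega_0$. By Proposition \ref{fock}, this proves everything except (ii).

For (ii), write $s_j=x_j+d_j+o_j$, where $x_j$ is identified with $\alpha(x_j)$ and
\[
 d_j=n^{-1/2}\sum_i x_i\otimes(R'_{ij}+R'^{\,*}_{ij}),\qquad o_j=n^{-1/2}\sum_i x_i\otimes(R''_{ij}+R''^{\,*}_{ij}).
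\]
Lemma \ref{defect} gives $\|d_j\|\leq q^2\rho$ and $\|o_j\|^2\leq2q(2\rho)^2$. Let $U\in N$ be the unitary which acts by $(-1)^l$ on the summand $\mc Q^{\otimes l}$ of $\mc F(\mc Q)$, and trivially on the other tensor factors. It commutes with $\alpha(M)$ and with $d_j$, and it anticommutes with $o_j$. Since $\Omega_0$ is fixed, conjugation by $U$ preserves $\widetilde E$.

Put $z_j(t)=x_j+d_j+to_j$. For $|t|\leq1$ this is a convex combination of $s_j$ and $Us_jU$, so $\|z_j(t)\|\leq2\rho$. The polynomial
\[
 F(t)=\widetilde E[b_0z_{j_1}(t)b_1\dotsb z_{j_m}(t)b_m]
\]
is even, as one sees by conjugating with $U$. Moreover $\|F''(t)\|\leq2qm(m-1)(2\rho)^m$ for $|t|\leq1$. Taylor's formula now gives
\[
 \|F(1)-F(0)\|\leq qm(m-1)(2\|x_1\|)^m.
\]
The $x_j$ are identically distributed, so $\|x_j\|=\|x_1\|$. Replacing $x_j+d_j$ by $x_j$ in one position at a time, we obtain
\[
 \bigl\|F(0)-E[b_0x_{j_1}b_1\dotsb x_{j_m}b_m]\bigr\|\leq mq^2\rho(2\|x_1\|)^{m-1}\leq qm(2\|x_1\|)^m.
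\]
Since $F(1)$ is the semicircular moment, adding the last two estimates proves (ii).
\end{proof}

\begin{rmk}
Let $A$ be any von Neumann algebra. Let $p$ be a sum of monomials $c_0t_{j_1}c_1\dotsb t_{j_m}c_m$ with coefficients $c_l\in A\vn B$. By Theorem \ref{main}(i),
\[
 \|p(x)-p(s)\|\leq\frac{3\rho}{\sqrt{n-1}}\sum m\,(2\|x_1\|)^{m-1}\|c_0\|\dotsb\|c_m\|,
\]
where the sum is over the monomials. The same quantity bounds the difference between $\|p(x)\|$ and $\|p(s)\|$, and, if $p$ is self-adjoint, the Hausdorff distance between the two spectra. Because $\widetilde E$ is faithful on $W^*(B,s_1,\dotsc,s_n)$, the norm and the spectrum of $p(s)$ are determined by $B$ and $\eta$, and do not depend on our construction.
\end{rmk}

\begin{rmk}\label{infinite}
Let us see how the theorem on infinite sequences is recovered. Suppose that $(x_i)_{i\in\N}$ is quantum rotatable and generates $M$. By \cite[Section 4]{curran}, each $O_n^+$ acts on $M$ by rotating $x_1,\dotsc,x_n$ and fixing the other variables. The invariant algebras $B_n$ decrease to an algebra $B_\infty$. The expectations $E_n$ converge pointwise strongly to an expectation $E_\infty$ onto $B_\infty$, and the same is true of nested expressions in the $E_n$, such as $\eta_n^{(\pi)}(b_0,\dotsc,b_m)$ with $b_l\in B_\infty$. By Remark \ref{action}, Theorem \ref{main}(ii) applies to each of these actions. Letting $n\to\infty$ gives \eqref{semi} for $(x_i)_{i\in\N}$ with respect to $E_\infty$.
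\end{rmk}

\section{Approximation in a W$^*$-probability space}

\begin{rmk}
Until the proof of Theorem \ref{faithful} we assume that $k<n$, and we put $\lambda=k/n$. We regard $g$ as an $n\times k$ matrix. For a matrix $X$ of operators, $\overline X$ is the matrix of the same shape with entries $(X_{ab})^*$.

We will correct $g$ to a matrix $Y$ with $Y^*Y=1$ and $\overline Y=Y$. The operator norm is not suited to this, as the map $X\mapsto\overline X$ is not bounded for it uniformly in the size of $X$. We therefore introduce a submultiplicative norm for which this map is isometric.
\end{rmk}

\begin{defn}
Let $\beta,\beta'\in\{n,k\}$.
\begin{enumerate}
\item A \textit{diagram} $D$ of shape $\beta\times\beta'$ and degree $d$ has $2d+2$ points. These are $d$ inner points of size $n$ and $d$ inner points of size $k$, each set numbered from $1$ to $d$, a left outer point of size $\beta$, and a right outer point of size $\beta'$. The points are paired by \textit{strings}, each of which joins two points of the same size. Crossings are allowed. Let $\mu$ and $\nu$ be the numbers of strings of size $n$ and of size $k$.
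\item A \textit{labeling} assigns an element of $[n]$ to each string of size $n$, and an element of $[k]$ to each string of size $k$. The labels at the inner points spell a word $w$ of length $d$ in the alphabet $[n]\times[k]$. We define the $\beta\times\beta'$ matrix $[D]$ by
\[
 [D]_{ab}=k^{1/2}n^{-\mu/2}k^{-\nu/2}\sum W(w),
\]
where the sum is over the labelings with $a$ at the left outer point and $b$ at the right outer point.
\item If $X$ is a finite real linear combination of such matrices, we put
\[
 |X|=\inf\Bigl\{\sum_D(\deg D+1)|t_D|:\ X=\sum_D t_D[D]\Bigr\}.
\]
\end{enumerate}
\end{defn}

\begin{rmk}\label{basic}
The degree is odd for the shape $n\times k$, and even for the shape $k\times k$. The matrix $g$ is given by the unique $n\times k$ diagram of degree one, so $|g|\leq2$. The identity $1_k$ is given by the unique $k\times k$ diagram of degree zero.

We have $\overline{[D]}=[\overline D]$, where $\overline D$ is obtained by reversing the order of the inner points. The adjoint is obtained by also exchanging the outer points. Hence $|\overline X|=|X^*|=|X|$.

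For $X$ of shape $k\times k$, let $X^0=(\tau(X_{ab}))$. This is the part of degree zero in any expansion of $X$. So it is a real multiple of $1_k$, and $|X^0|+|X-X^0|\leq|X|$. A $k\times k$ diagram has at most $n^\mu k^{\nu-1}$ labelings with given outer labels, and these spell distinct words. Therefore
\begin{equation}\label{entry}
 \tau(X_{ab}^*X_{ab})^{1/2}\leq|X|.
\end{equation}
\end{rmk}

\begin{lem}\label{opnorm}
If $X$ has shape $n\times k$, then for any operators $a_j,y_i$,
\[
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes X_{ij}\Bigr\|\leq n^{-1/2}|X|\,\rc a\rc y.
\]
\end{lem}

\begin{proof}
It suffices to consider $X=[D]$, with $D$ of degree $d=2m+1$, and to prove the bound with $d+1$ in place of $|X|$. Here $\mu=\nu=m+1$, so the normalizing factor is $n^{-(m+1)/2}k^{-m/2}$.

Expand the Wick polynomials by \eqref{wick}, and consider the term with $r$ creation operators, without the normalizing factor. Let $V_r:K^{\otimes r}\otimes\mc F(K)\to\mc F(K)$ be the concatenation isometry. This term has the form $V_r(\Xi\otimes1)V_{d-r}^*$. Up to permutations of tensor factors, $\Xi$ is a tensor product of one operator for each string of $D$.

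A string between two inner points contributes an identity map, the vector $\sum e_i\otimes e_i$, or the adjoint of this vector. Its norm is at most the square root of the size of the string, and there are $m$ such strings of each size. The two outer points have different sizes, so each is joined to an inner point. The string from the left outer point contributes the column or the row formed by the $y_i$, and the string from the right outer point contributes the column or the row formed by the $a_j$. Thus $\|\Xi\|\leq(nk)^{m/2}\rc a\rc y$. Multiplying by the normalizing factor and summing over $0\leq r\leq d$ completes the proof.
\end{proof}

\begin{rmk}
Next we multiply diagrams. Let $D$ and $D'$ have degrees $d$ and $d'$, and suppose that the product $[D][D']$ is defined. For $0\leq r\leq\min(d,d')$, make the following \textit{joins}. Join the right outer point of $D$ to the left outer point of $D'$. For $1\leq t\leq r$ and for both sizes, join the inner point $d+1-t$ of $D$ to the inner point $t$ of $D'$.

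After deleting closed loops, we obtain a diagram $D\circ_rD'$ of degree $d+d'-2r$. Let $J_n,J_k$ be the numbers of joins of each size, and $l_n,l_k$ the numbers of deleted loops of each size.
\end{rmk}

\begin{lem}\label{product}
We have $[D][D']=\sum_r c_r[D\circ_rD']$, where
\[
 c_r=k^{1/2}\,n^{l_n-J_n/2}\,k^{l_k-J_k/2}.
\]
Moreover $c_r\leq1$ in all cases, and $c_r\leq\sqrt\lambda$ if $J_n$ is odd. Consequently $|XX'|\leq|X|\,|X'|$.
\end{lem}

\begin{proof}
Apply \eqref{wickprod}. The label of each closed loop is summed freely, which produces the factor $n^{l_n}k^{l_k}$. Each join removes two points, so $D\circ_rD'$ has $\mu+\mu'-J_n$ strings of size $n$ and $\nu+\nu'-J_k$ strings of size $k$. Comparing the normalizing factors gives the formula for $c_r$.

A loop passes through at least two joins, so $l_n\leq\lfloor J_n/2\rfloor$ and $l_k\leq\lfloor J_k/2\rfloor$. Since $J_n+J_k=2r+1$, exactly one of $J_n,J_k$ is odd. If $J_k$ is odd then $c_r\leq1$, and if $J_n$ is odd then $c_r\leq\sqrt{k/n}$. The last statement now follows from the identity
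\[
 \sum_{r=0}^{\min(d,d')}(d+d'-2r+1)=(d+1)(d'+1).\qedhere
\]
\end{proof}

\begin{rmk}
In the product $g^*g$, the term $r=0$ has coefficient $\sqrt\lambda$ and degree two, and the term $r=1$ is $1_k$. Hence
\begin{equation}\label{start}
 |g^*g-1|\leq3\sqrt\lambda.
\end{equation}
The next lemma provides an approximate right inverse for the derivative of $Y\mapsto Y^*Y$ at $g$, within the matrices with self-adjoint entries.
\end{rmk}

\begin{lem}\label{linear}
Let $A=A^*$ be a real combination of diagrams of shape $k\times k$, and put
\[
 Z=\tfrac12A-\tfrac14A^0,\qquad\Phi(A)=gZ+\overline{gZ}.
\]
Then $|\Phi(A)|\leq2|A|$ and
\[
 |g^*\Phi(A)+\Phi(A)^*g-A|\leq7\sqrt\lambda\,|A|.
\]
\end{lem}

\begin{proof}
By Remark \ref{basic} we have $|Z|\leq|A|/2$, which gives the first inequality. We claim that
\begin{equation}\label{twist}
 |g^*\overline{gX}-X^0|\leq4\sqrt\lambda\,|X|
\end{equation}
for every $X$ of shape $k\times k$. For $X=1_k$ this follows from \eqref{start}. It remains to consider $X=[D]$ with $D$ of degree $d\geq2$, where $X^0=0$.

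Write $g[D]=c_0[D_0]+c_1[D_1]$, with $D_0$ of degree $d+1$ and $D_1$ of degree $d-1$. We have $c_0\leq1$. For $r=1$ we have $J_n=1$, so $c_1\leq\sqrt\lambda$, and therefore
\[
 \bigl|c_1g^*[\overline{D_1}]\bigr|\leq2d\sqrt\lambda.
\]
In $D_0$, the left outer point is joined to the inner point number $1$ of size $n$. In $\overline{D_0}$ it is therefore joined to the inner point number $d+1$, and $d+1\neq1$.

Now expand $g^*[\overline{D_0}]$. The term $r=0$ has $J_n=1$, so its coefficient is at most $\sqrt\lambda$, and its degree is $d+2$. The term $r=1$ has $J_n=2$, $J_k=1$ and degree $d$. It could contain a loop only if the left outer point of $\overline{D_0}$ were joined to the inner point number $1$, which is not the case. So its coefficient is $1/n\leq\sqrt\lambda$. Altogether
\[
 \bigl|g^*\overline{g[D]}\bigr|\leq\sqrt\lambda\,\bigl((d+3)+(d+1)+2d\bigr)=4\sqrt\lambda\,(d+1),
\]
which proves \eqref{twist}.

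Since $Z+Z^0=A/2$, we have
\[
 g^*\Phi(A)-\tfrac12A=(g^*g-1)Z+\bigl(g^*\overline{gZ}-Z^0\bigr).
\]
By \eqref{start} and \eqref{twist}, the norm of this matrix is at most $7\sqrt\lambda|Z|\leq\frac72\sqrt\lambda|A|$. Adding its adjoint gives the second inequality.
\end{proof}

\begin{prop}\label{stiefel}
Suppose that $n\geq110^2k$. There are self-adjoint elements $Y_{ij}\in C^*(1,g)$, $i\in[n]$, $j\in[k]$, which have the same joint distribution as $(u_{ij})_{i\in[n],j\in[k]}$ and satisfy
\[
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes(Y_{ij}-g_{ij})\Bigr\|\leq12\sqrt\lambda\;n^{-1/2}\rc a\rc y
\]
for all operators $a_j,y_i$.
\end{prop}

\begin{proof}
Define matrices of polynomials in the $g_{ij}$ by
\[
 Y_0=g,\qquad A_t=Y_t^*Y_t-1,\qquad Y_{t+1}=Y_t-\Phi(A_t).
\]
Each $Y_t$ has self-adjoint entries. We will show by induction that
\begin{equation}\label{induct}
 |A_t|\leq3\sqrt\lambda\,2^{-t},\qquad|Y_t-g|\leq12\sqrt\lambda\,(1-2^{-t}).
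\end{equation}
The case $t=0$ is \eqref{start}. Assume \eqref{induct} for $t$, and write $\Phi=\Phi(A_t)$. Then $|\Phi|\leq6\sqrt\lambda\,2^{-t}$, which gives the second estimate for $t+1$. Moreover
\[
 A_{t+1}=(A_t-g^*\Phi-\Phi^*g)-(Y_t-g)^*\Phi-\Phi^*(Y_t-g)+\Phi^*\Phi.
\]
By Lemmas \ref{product} and \ref{linear},
\[
 |A_{t+1}|\leq\bigl(7\sqrt\lambda+4|Y_t-g|+4|A_t|\bigr)|A_t|\leq55\sqrt\lambda\,|A_t|\leq\tfrac12|A_t|.
\]
This completes the induction.

Since $\sum_t|Y_{t+1}-Y_t|<\infty$, Lemma \ref{opnorm} shows that the entries of $Y_t$ converge in operator norm. The limit $Y$ has self-adjoint entries, and it satisfies the stated estimate by \eqref{induct} and Lemma \ref{opnorm}. By \eqref{entry} and the faithfulness of $\tau$, we have $Y^*Y=1$.

It remains to find the distribution of $Y$. Let $\mc P$ be the unital algebra generated by the $g_{ij}$. As they satisfy no relation, there is a unital $*$-homomorphism $\gamma:\mc P\to A_o(n)\otimes\mc P$ with $\gamma(g_{ij})=\sum_l u_{il}\otimes g_{lj}$. By \eqref{gmom}, and by \eqref{collapse} applied to the transpose of $u$,
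\begin{equation}\label{invtau}
 (\id\otimes\tau)\gamma(p)=\tau(p)1\qquad(p\in\mc P).
\end{equation}

Call an $n\times k$ matrix $X$ over $\mc P$ \textit{covariant} if $\gamma(X_{ij})=\sum_l u_{il}\otimes X_{lj}$, and call $p\in\mc P$ \textit{invariant} if $\gamma(p)=1\otimes p$. If $X$ is covariant, then so is $\overline X$, because the $u_{il}$ are self-adjoint. The entries of $X^*X$ are then invariant, because $u^*u=1$. If $Z$ has invariant entries, then $gZ$ is covariant. It follows by induction that every $Y_t$ is covariant.

Apply \eqref{invtau} to a product of entries of $Y_t$, and let $t\to\infty$. We obtain
\[
 \tau(Y_{\mathbf i\mathbf j})1=\sum_{\mathbf l}u_{\mathbf i\mathbf l}\,\tau(Y_{\mathbf l\mathbf j}).
\]
Now apply $h$, and use \eqref{wg} and then \eqref{collapse} for $Y$:
\begin{align*}
 \tau(Y_{\mathbf i\mathbf j})&=\sum_{\pi,\sigma}\delta_\pi(\mathbf i)\mathrm{Wg}(\pi,\sigma)\,\tau\Bigl(\sum_{\mathbf l}\delta_\sigma(\mathbf l)Y_{\mathbf l\mathbf j}\Bigr)\\
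 &=\sum_{\pi,\sigma}\delta_\pi(\mathbf i)\mathrm{Wg}(\pi,\sigma)\delta_\sigma(\mathbf j)=h(u_{\mathbf i\mathbf j}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{faithful}]
By Lemma \ref{transfer}, it suffices to find a tracial W$^*$-probability space $(\mc N,\omega)$ containing $L^\infty(O_n^+)$ and $W^*(g)$, with their traces, in which \eqref{close} holds with $\varepsilon=C\sqrt{k/n}$. Indeed, $\psi=\varphi\otimes\omega$ is then faithful, and it is tracial if $\varphi$ is.

Suppose first that $n\geq110^2k$. The traces $h$ and $\tau$ are faithful. So by Proposition \ref{stiefel}, the assignment $u_{ij}\mapsto Y_{ij}$ extends to a trace-preserving embedding of $\mc S=W^*(u_{ij}:i\in[n],j\in[k])$ into $W^*(g)$. Let $\mc N$ be the tracial amalgamated free product $L^\infty(O_n^+)*_{\mc S}W^*(g)$. In this algebra $u_{ij}=Y_{ij}$ for $j\leq k$, so \eqref{close} holds with $C=12$.

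If $n<110^2k$, let $\mc N=L^\infty(O_n^+)*W^*(g)$. By \eqref{khin} and Proposition \ref{fock},
\[
 \Bigl\|\sum_{i,j}a_j\otimes y_i\otimes u_{ij}\Bigr\|\leq5n^{-1/2}\rc a\rc y,
\]
and the left side does not depend on the faithful representation of $L^\infty(O_n^+)$ in which it is computed. Using \eqref{khin} once more, we get \eqref{close} with $\varepsilon=7\leq770\sqrt{k/n}$.
\end{proof}

\begin{rmk}
Proposition \ref{stiefel} shows in particular that, for $n\geq110^2k$, the first $k$ columns of $u$ generate a von Neumann algebra which embeds in the free group factor $W^*(g)\cong L(\mathbb F_{nk})$.
\end{rmk}

\section{Lower bounds}

\begin{rmk}
The first example is the one used in \cite{curran} to show that a finite quantum rotatable sequence need not be semicircular. Its sum of squares is constant, while the sum of squares of a semicircular family must fluctuate.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
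Let $x_j=\sqrt n\,u_{1j}\in L^\infty(O_n^+)$. This sequence is quantum rotatable by the invariance of $h$. We have $\frac1n\sum x_j^2=1$, so $\rho=1$.

Let $E'$ and $\eta'$ be the expectation and the variance of $(s_j)$. Suppose that $\delta=\max\|x_j-s_j\|<1/(5\sqrt n)$, and put $y=\frac1n\sum s_j^2$. The column $n^{-1/2}(x_j)_j$ is an isometry, and it is within $\delta$ of the column $n^{-1/2}(s_j)_j$. Therefore
\[
 \|y-1\|\leq\varepsilon:=2\delta+\delta^2<\frac1{2\sqrt n}.
\]
It follows that $a=\eta'(1)=E'[y]$ satisfies $a\geq1-\varepsilon$, and hence that $\eta'(a)\geq(1-\varepsilon)^2$. By \eqref{semi}, $E'[s_i^2s_j^2]=a^2+\delta_{ij}\eta'(a)$. Thus
\[
 \varepsilon^2\geq E'[(y-1)^2]=(a-1)^2+\frac1n\eta'(a)\geq\frac{(1-\varepsilon)^2}n\geq\frac1{4n},
\]
which is a contradiction.
\end{proof}

\begin{rmk}\label{example}
For the second example, let $(e_{ij})_{0\leq i,j\leq n}$ be matrix units in $M_{n+1}(\C)$, equipped with its normalized trace, and put
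\[
 x_j=e_{0j}+e_{j0}\qquad(j\in[n]).
\]
The odd moments vanish, and
\[
 \Tr(x_{j_1}\dotsb x_{j_{2m}})=\delta_\pi(\mathbf j)+\delta_{\pi'}(\mathbf j),
\]
where $\pi=\{\{1,2\},\{3,4\},\dotsc\}$ and $\pi'=\{\{2,3\},\{4,5\},\dotsc,\{2m,1\}\}$. Both pairings are non-crossing, so the sequence is quantum rotatable by \eqref{collapse}. We have $\|x_j\|=\rho=1$.

Let $e=e_{00}$. Then $ex_ix_je=\delta_{ij}e$, and $e=x_i^2x_j^2$ for $i\neq j$. We will show that semicircular variables cannot come too close to satisfying the first of these relations on a projection of trace $1/(n+1)$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Take the sequence of Remark \ref{example}. Since $\tau$ is faithful, the relations listed there hold in $N$ for indices in $[k]$, and $\tau(e)=t:=1/(n+1)$. Let $E'$ and $\eta'$ be the expectation and the variance of $(s_j)$. Put $a=\eta'(1)$ and $\delta=\max_{j\leq k}\|x_j-s_j\|$. We may assume that $\delta\leq10^{-3}$, and then $\|a\|\leq2$. Note that
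\[
 \tau(c\,\eta'(c'))=\tau(cs_1c's_1)=\tau(\eta'(c)\,c')\qquad(c,c'\in B').
\]

First we move $e$ into $B'$. Both $s_1^2s_2^2$ and $s_3^2s_4^2$ are within $(1+\delta)^4-1\leq5\delta$ of $e$. By freeness, the $\tau$-preserving expectation onto $W^*(B',s_1,s_2)$ sends $s_3^2s_4^2$ to $E'[s_3^2s_4^2]=a^2$. Hence $\|s_1^2s_2^2-a^2\|\leq10\delta$, and $\|e-a^2\|\leq15\delta$. So the spectral projection $f=\chi_{[1/2,\infty)}(a^2)\in B'$ satisfies $\|e-f\|\leq30\delta<1$.

It follows that there is a unitary $w\in N$ with $wew^*=f$ and $\|w-1\|\leq2\|e-f\|\leq60\delta$. Put $x_j'=wx_jw^*$. Then $\tau(f)=t$ and
\[
 \|x_j'-s_j\|\leq\delta':=121\delta\leq\tfrac18.
\]
Consider the rows
\[
 X=(x_1'f,\dotsc,x_k'f),\qquad S=(s_1f,\dotsc,s_kf),\qquad\Delta=S-X.
\]
For matrices over $N$ we use the non-normalized trace $\Tr$ induced by $\tau$, and the corresponding norm $\|\cdot\|_2$. We have $X^*X=1_k\otimes f$, so
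\[
 \|X\|\leq1,\qquad\|X\|_2=\sqrt{kt},\qquad\|\Delta\|_2\leq\delta'\sqrt{kt}.
\]

Next we discard the part of $b=\eta'(f)$ which is too large. Let $p=\chi_{[0,4/k]}(b)\in B'$. Since $k\tau(b)=\|S\|_2^2\leq(9/8)^2kt$, we have
\[
 \|(1-p)X\|_2^2\leq\tau(1-p)\leq\tfrac k4\tau(b)\leq\tfrac{81}{256}kt.
\]
Therefore $\|pS\|_2\geq\|pX\|_2-\|\Delta\|_2\geq\bigl(\frac{\sqrt{175}}{16}-\frac18\bigr)\sqrt{kt}\geq0.7\sqrt{kt}$. As $\|pS\|_2^2=k\tau(pb)$, this gives $\tau(pb)\geq t/3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
 \sigma:=k\,\tau(pb^2)^{1/2}\geq k\,\tau(pb)\geq kt/3.
\end{equation}

We now test $S^*S-X^*X$ against the self-adjoint $k\times k$ matrix
\[
 Z_{ij}=f\bigl(s_ips_j-\delta_{ij}\eta'(p)\bigr)f.
\]
Since $E'[Z_{ij}]=0$, we have $\Tr(X^*XZ)=0$. When \eqref{semi} is applied to a product involving $Z_{ij}$, the subtracted term removes exactly the pairings which match the two semicircular variables of $Z_{ij}$ with each other. In each of $\Tr(S^*SZ)$ and $\Tr(Z^2)$, only the pairing $\{\{1,4\},\{2,3\}\}$ survives, and we find
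\[
 \Tr(S^*SZ)=\|Z\|_2^2=k^2\tau(f\eta'(pb))=\sigma^2.
\]
In $\|SZ\|_2^2=\sum_{i,i',j}\tau(Z_{ji}s_is_{i'}Z_{i'j})$, the surviving pairings are $\{\{1,6\},\{2,3\},\{4,5\}\}$ and $\{\{1,6\},\{2,5\},\{3,4\}\}$, and the second requires $i=i'$. Using $pb\leq4/k$ and $faf\leq2f$, we get
\[
 \|SZ\|_2^2=k^3\tau(pb^3)+k^2\tau\bigl(b\,p\,\eta'(faf)\,p\bigr)\leq4\sigma^2+2\sigma^2.
\]
Finally, $S^*S-X^*X=S^*\Delta+\Delta^*X$, so
\[
 \sigma^2=\Tr\bigl((S^*S-X^*X)Z\bigr)\leq\bigl(\|SZ\|_2+\|XZ\|_2\bigr)\|\Delta\|_2\leq4\sigma\delta'\sqrt{kt}.
\]
Together with \eqref{mass}, this gives $\delta'\geq\sqrt{kt}/12$. Since $n\geq4$, we conclude that
\[
 \delta\geq\frac1{1452}\sqrt{\frac k{n+1}}\geq\frac1{2000}\sqrt{\frac kn}.\qedhere
\]
\end{proof}

\section{Quantum unitary invariance}

\begin{rmk}
The algebra $A_u(n)=C(U_n^+)$ is the universal C$^*$-algebra generated by the entries of an $n\times n$ matrix $v$ such that $v$ and $\overline v$ are unitary. A sequence $(x_1,\dotsc,x_n)$, not necessarily self-adjoint, is \textit{quantum unitarily invariant} if its $*$-distribution is invariant under the coaction $x_j\mapsto\sum_i x_i\otimes v_{ij}$. As in Remark \ref{action}, this coaction extends to the von Neumann algebra $M$ generated by the sequence, and it defines $B$ and $E$ (see \cite[Section 5]{curran}). We then have
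\begin{equation}\label{etatheta}
 \eta(b)=\frac1n\sum_i x_i^*bx_i,\qquad\theta(b)=\frac1n\sum_i x_ibx_i^*,\qquad\rc x=\sqrt n\,\rho.
\end{equation}

Let $z$ be a Haar unitary which is $*$-free from $u$ and $g$. By a theorem of Banica \cite{ban97}, the family $(zu_{ij})$ has the same $*$-distribution as $(v_{ij})$ has under the Haar state. This theorem was used in \cite{brannan} to pass from $O_n^+$ to $U_n^+$, and we use it in the same way. We also need the fact that $(\sqrt n\,zg_{ij})$ is a standard free circular family. This follows by letting the dimension tend to infinity in Banica's theorem, since the rescaled generators of $O_n^+$ and $U_n^+$ converge in $*$-distribution to free semicircular and free circular families \cite{bc}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{unitary}]
We adjoin a free Haar unitary $z$ to each of the two couplings $(\mc N,\omega)$. For the coupling of Theorem \ref{faithful}, we take the tracial free product $\mc N*L^\infty(\mathbb T)$.

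For the coupling of Theorem \ref{main}, we take the algebra of all bounded operators on the free product Hilbert space
\[
 \mc K'=(\mc K,\Omega_0)*(L^2(\mathbb T),1),
\]
with the vacuum state. The algebra $\mc B(\mc K)$ acts normally and faithfully on $\mc K'$, so \eqref{close} still holds. Since $\mc K=L^2(W^*(g),\tau)$, the operators $g_{ij}$ and $z$ generate $W^*(g)*L^\infty(\mathbb T)$ in its standard representation.

We check that $u_{ij}$ and $z$ generate a normal copy of $L^\infty(O_n^+)*L^\infty(\mathbb T)$. Let $\xi$ run over an orthonormal basis of $\mc F(\mc Q)\ominus\C\Omega$. Let $w$ run over an orthonormal basis of the closed span of those reduced words, including the empty one, which do not begin with a letter from $\mc K$. The vacuum and the vectors $(1\otimes\xi)\otimes w$ generate mutually orthogonal copies of the standard representation. These copies span $\mc K'$, as one sees by cutting a reduced word at its first letter from $\mc H\otimes(\mc F(\mc Q)\ominus\C\Omega)$, if it has one.

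In both cases, therefore, $v_{ij}\mapsto zu_{ij}$ defines a normal state-preserving embedding of $L^\infty(U_n^+)$, and the state is faithful on the von Neumann algebra generated by the $zg_{ij}$. We now repeat the proof of Lemma \ref{transfer} with
\[
 c_j=\sum_i x_i\otimes zg_{ij}
\]
in place of $s_j$. The $*$-moments of $(zg_{ij})$ are given by \eqref{gmom}, restricted to the pairings which match starred with unstarred letters. By \eqref{etatheta}, it follows that $(c_j)$ is a $B$-valued free centered circular family with common variances $\eta$ and $\theta$. Finally,
\[
 \sum_j a_j\otimes(x_j-c_j)=(1\otimes1\otimes z)\sum_{i,j}a_j\otimes x_i\otimes(u_{ij}-g_{ij}).
\]
The estimate \eqref{close} was proved for arbitrary operators $y_i$, so it applies with $y=x$ and gives the stated bounds.
\end{proof}

\end{document}
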